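\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\H{\mathbb H}
\def\B{\mathbb B}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\P{\mathcal P}
\def\L{\mathcal L}
\def\F{\mathcal F}
\def\U{\mathcal U}
\def\cR{\mathcal R}
\def\Id{\mathrm{Id}}
\def\SL{\mathrm{SL}}
\def\TV{\mathrm{TV}}
\def\d{\,\mathrm d}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\newcommand{\step}[1]{\par\smallskip\noindent$\checkmark$ {\bf #1} -- }

\title{The second law of thermodynamics and the long time behavior\\ of the Doi-Edwards polymer model}
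\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without the independent alignment approximation, the Doi-Edwards theory of entangled polymers is written either as an integral law with a convected memory kernel, or as a kinetic equation for the orientation of the tube segments. We determine whether these two forms obey the second law of thermodynamics, and the answers are opposite.

The integral law does not: for small solvent viscosity, we construct a smooth time periodic flow in a periodic box which delivers net work at every period. The kinetic equation does: it has an explicit free energy, given by the R\'enyi entropy of order $d/(d+1)$. We deduce that, for the kinetic equation coupled with the Navier-Stokes equations in a bounded domain of dimension $d=2$ or $3$, every unforced flow of finite energy returns to rest exponentially fast, whatever the data and the parameters.
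\end{abstract}

\noindent{\bf Key words.} Polymer, Doi-Edwards model, Navier-Stokes equations, free energy, second law, convergence to equilibrium.

\noindent{\bf AMS subject classifications.} 35B40, 35Q35, 76A05, 76A10, 80A17, 82D60

\section{Introduction}

An isothermal fluid cannot be an inexhaustible source of work. For most viscoelastic models this is guaranteed by a free energy, and the corresponding inequality is the main tool for studying flows over long times; see~\cite{JLLO} for dumbbell models. This article examines the question for the Doi-Edwards model, on which the later theories of entangled polymers are built.

M.~Doi and S.F.~Edwards~\cite{DE78,Doi80,DE88} describe a chain as confined to a tube. The flow deforms the tube, while the chain diffuses along it and retracts so as to keep its length. Under the independent alignment approximation one obtains a law of K-BKZ type, which has a free energy. Without this approximation, retraction produces a nonlocal transport along the tube, and the model is found in two forms: an \emph{integral law}, and a \emph{kinetic equation}. An elastic potential for a single step strain is classical~\cite{MG}, but it does not handle general flows. H.C.~\"Ottinger and A.N.~Beris~\cite{OB} studied the model within nonequilibrium thermodynamics and were led to modify it. For a later tube model, Rolie-Poly, an example of negative entropy production was given in~\cite{Peterson}. To our knowledge, neither a free energy nor a violation of the second law was known for either of the two unmodified forms.

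The mathematical theory reflects this gap. For a prescribed flow, the kinetic equation is well posed~\cite{CHP}, and convergence to a steady state is known when the retraction terms are small~\cite{CH}. For the integral law coupled with the Navier-Stokes equations, L.~Chupin~\cite{Chupin} obtained local strong solutions, and global ones on the two dimensional torus. His bounds grow with time, and he asks in his conclusion whether solutions stay bounded and converge to a stationary state. W.~Luo and Z.~Yin~\cite{LY} treat the whole space under smallness conditions, and point to the lack of a basic energy estimate as the obstacle to large data.

Our first result is that, for the system studied in~\cite{Chupin,LY}, no estimate expressing the second law can exist (see Theorem~\ref{th:perp} for the precise statement).

\begin{theorem}
If the solvent viscosity is small, the integral law violates the second law. There is a smooth time periodic flow in a periodic box, started from equilibrium, which delivers a fixed positive amount of work to the driving force during every period.
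\end{theorem}

The kinetic equation differs from the integral law by a single term, and this term restores the second law. The relevant entropy is not Boltzmann's. It is the affine surface area of convex geometry, in the variational form of E.~Lutwak~\cite{Lutwak} (see Theorem~\ref{th:H}).

\begin{theorem}
The kinetic equation has an explicit convex free energy, which vanishes only at equilibrium. In any flow, its increase is at most the work received by the polymer.
\end{theorem}

This allows us to answer the question of long time behavior in the energy norm, in dimension three as well as two, and with no-slip walls (see Theorem~\ref{th:relax}).

\begin{theorem}
For the kinetic equation, every unforced weak solution converges to rest exponentially fast, for arbitrary data and arbitrary Reynolds number, Weissenberg number and positive solvent viscosity. For the integral law, the same holds above an explicit solvent viscosity.
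\end{theorem}

Section~\ref{s:model} presents the two forms of the model. Section~\ref{s:results} defines solutions and states the results. Section~\ref{s:prelim} contains preliminaries on the constitutive problem along one trajectory and on the entropy. The three theorems are proved in Sections~\ref{s:perp}, \ref{s:H} and~\ref{s:relax}. The last of these also shows that weak solutions exist, by the method of P.-L.~Lions and N.~Masmoudi~\cite{LM00,LM07}. We end with some open problems.

\section{Governing equations}\label{s:model}

\subsection{Conservation laws}

The fluid is isothermal and incompressible. Its velocity $v$, pressure $p$ and extra stress $\sigma$ satisfy
\begin{equation}\label{NS}
\rho\,\mathrm d_t v+\nabla p-\nu\Delta v=\div\sigma+f,\qquad \div v=0,
\end{equation}
where $\mathrm d_t=\partial_t+v\cdot\nabla$ and $f$ is a body force. We write $\kappa=\nabla v$, with $\kappa_{ij}=\partial_jv_i$, and we denote by $D$ the symmetric part of $\kappa$.

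\subsection{Constitutive equations}

Let $s\in I=(-\frac12,\frac12)$ be the arc length along the chain, and let $S(t,x,s)$ be the orientation tensor, which is symmetric and trace free. In both forms of the model, the stress and the velocity of the tube relative to the chain are
\begin{equation}\label{sg}
\sigma=\int_I S\d s,\qquad g=\kappa:\int_0^sS\d s'.
\end{equation}
Thus the power $\sigma:D$ received by the polymer equals $g|_{s=1/2}-g|_{s=-1/2}$. It is the net rate at which tube length flows out through the ends of the chain. Below, $\langle\cdot\rangle_0$ is the normalized average over $u\in\mathbb S^{d-1}$.

\step{The integral law} With $T\ge0$ the age, it reads~\cite{DE88,Chupin}
\begin{equation}\label{integral}
\begin{aligned}
&S=-\int_0^\infty\partial_TK\;\mathscr S(G)\d T,\qquad
\mathscr S(G)=\frac1{\langle|Gu|\rangle_0}\Big\langle\frac{Gu\otimes Gu}{|Gu|}\Big\rangle_0-\frac{\Id}d,\\
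&\mathrm d_tG+\partial_TG=\kappa G,\qquad
\mathrm d_tK+\partial_TK+g\,\partial_sK-\partial_s^2K=0.
\end{aligned}
\end{equation}
Here $Gu$ is the image of the material vector $u$ by the flow; the gradients in~\cite{Chupin} are the transposes of ours. If $\dot G=\kappa G$, then
\begin{equation}\label{potential}
\frac{\mathrm d}{\mathrm dt}\log\langle|Gu|\rangle_0=\kappa:\mathscr S(G).
\end{equation}

\step{The kinetic equation} The density $\psi(t,x,s,u)$ of segments with orientation $u$ satisfies~\cite{DE88,CHP,CH}
\begin{equation}\label{kinetic}
\begin{aligned}
&\mathrm d_t\psi+\partial_s(g\psi)+\div_u\big((\kappa u-(\kappa:u\otimes u)u)\psi\big)-(\kappa:u\otimes u)\psi=\partial_s^2\psi,\\
&S=\langle\psi\,u\otimes u\rangle_0-\Id/d .
\end{aligned}
\end{equation}
This is the equation of~\cite{CH} with their parameter $\epsilon$ equal to $1$. There the integral defining $g$ starts from an end of the chain. This choice plays no role in our results on~\eqref{kinetic}.

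\subsection{Boundary and initial conditions}

The domain $\Omega$ is either a bounded open subset of $\R^d$, with $v=0$ on $\partial\Omega$, or the torus $\T=\R^d/\mathbb Z^d$, with $v$ and $f$ of zero mean. New segments are created at the ends of the chain and are isotropic:
\[
G|_{T=0}=\Id,\quad K|_{T=0}=1,\quad K|_{s=\pm1/2}=0\qquad\text{or}\qquad \psi|_{s=\pm1/2}=1.
\]
The velocity and the state of the polymer are given at $t=0$.

\subsection{Remark: the difference between the two forms}

The stress of the kinetic equation can formally be written as in~\eqref{integral}, with $-\partial_TK$ replaced by a memory $m$ which solves
\[
\mathrm d_tm+\partial_Tm+g\,\partial_sm-\partial_s^2m=\kappa:\big(\mathscr S(G)-S\big)\,m .
\]
The integral law is obtained by dropping the right hand side. It therefore stretches all the segments present at a given $s$ at their mean rate, while the kinetic equation stretches each of them at its own rate. We will not use this formula, but it explains the results.

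\subsection{Dimensionless parameters}

We have taken as units the length of the chain, the time of curvilinear diffusion over this length, and the elastic modulus. In terms of the Reynolds number, the Weissenberg number and the viscosity ratio $\omega$ of~\cite{Chupin},
\[
\rho=\frac{\mathfrak{Re}}{\omega\,\mathfrak{We}^2},\qquad \nu=\frac{1-\omega}{\omega\,\mathfrak{We}}.
\]
So $\nu$ is small for melts, and also for any solution at high Weissenberg number.

\section{Mathematical framework, assumptions and main results}\label{s:results}

\subsection{Notations}

The dimension $d$ is $2$ or $3$, and $\SL$ is the group of $d\times d$ matrices of determinant $1$. Tensors carry the Frobenius norm. The norms of $L^2(I)$ and $L^2(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\Omega$, and $\|\cdot\|_\TV$ is the total variation. We set
\[
\mathscr H=C([0,t^\star];L^2(I))\cap L^2(0,t^\star;H^1(I)).
\]
The spaces $L^2_{\rm div}$ and $H^1_{\rm div}$ are the closures of the smooth divergence free fields with compact support in $\Omega$ (with zero mean on $\T$). The Poincar\'e constant is $\lambda_1>0$, so that $\lambda_1\|v\|_\Omega^2\le\|\nabla v\|_\Omega^2$.

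We describe the polymer by a probability measure $\mu$ on a space $\mathcal X$, and we write $\mu_\varphi=\int\varphi\d\mu$. For a trace free matrix $A$ we set $\L_A\varphi(\xi)=\frac{\mathrm d}{\mathrm d\eps}\varphi(e^{\eps A}\xi)|_{\eps=0}$. An index $\alpha$ distinguishes the two forms.
\begin{itemize}
\item[$-$] \emph{Integral law, $\alpha=0$.} Here $\mathcal X=\SL$, and $\mu$ is the image of $-\partial_TK\d T$ under $T\mapsto G$. The equilibrium is $\mu_*=\delta_{\Id}$. Test functions are the smooth functions on $\SL$ which are bounded together with all their iterated derivatives $\L_A$. We put $\Sigma=\mathscr S+\Id/d$.
\item[$-$] \emph{Kinetic equation, $\alpha=1$.} Here $\mathcal X=\mathbb S^{d-1}$, and $\mu$ has density $\psi$ with respect to the uniform probability $\mu_*$. Test functions are the smooth functions on $\R^d\setminus\{0\}$ which are positively homogeneous of degree one. We put $\Sigma(\xi)=\xi\otimes\xi/|\xi|$.
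\end{itemize}
In both cases the entries of $\Sigma$ are test functions. For $\alpha=0$ this is because every derivative of $\Sigma$ is a polynomial in bounded quotients $\langle\varphi(Gu)\rangle_0/\langle|Gu|\rangle_0$, with $\varphi$ homogeneous of degree one. In both cases $S=\mu_\Sigma-\Id/d$, and $|S|\le1$. Finally we set
\[
\P a=\partial_ta+g\,\partial_sa+\alpha\,(\partial_sg)\,a-\partial_s^2a .
\]

\subsection{Assumptions and notion of solution}

We first consider one fluid particle, which experiences a trace free velocity gradient $\kappa\in L^2(0,t^\star)$. Its deformation $F$ is defined by $\dot F=\kappa F$, $F(0)=\Id$.

\begin{definition}\label{def:const}
Let $\mu_0(s)$ be a measurable family of probability measures on $\mathcal X$. A measurable family $\mu(t,s)$ of probability measures solves the \emph{constitutive problem} if, for each test function $\varphi$, we have $\mu_\varphi\in\mathscr H$ and
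\begin{equation}\label{const}
\P\mu_\varphi=\mu_{\L_\kappa\varphi},\qquad \mu_\varphi|_{s=\pm1/2}=(\mu_*)_\varphi,\qquad \mu_\varphi|_{t=0}=(\mu_0)_\varphi,
\end{equation}
where $g$ is given by~\eqref{sg} and $S=\mu_\Sigma-\Id/d$.
\end{definition}

This is the weak form of~\eqref{integral} or~\eqref{kinetic} along a trajectory. It has a unique solution (Proposition~\ref{p:const}), from which the kernel $K$ is recovered in Remark~\ref{r:K}.

For the coupled system we only assume that $v_0\in L^2_{\rm div}$, that $f\in L^2_{\rm loc}([0,\infty);L^2(\Omega))$, and that $\mu_0(x,s)$ is measurable. We use the following facts from~\cite{DL}. A field $v\in L^2_{\rm loc}([0,\infty);H^1_{\rm div})$, extended by zero, has a unique regular Lagrangian flow $X(t,\cdot)$, which is a measure preserving bijection of $\Omega$ up to null sets. If such fields converge in $L^1_{t,x}$ to another such field, their flows converge in measure.

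For almost every $x$, the gradient $\kappa^x(t)=\nabla v(t,X(t,x))$ is locally square integrable. We define $\mu(t,X(t,x),s)$ by solving the constitutive problem with the data $\kappa^x$ and $\mu_0(x,\cdot)$, and we denote by $\sigma[v]$ the resulting stress.

\begin{definition}
A \emph{weak solution} is a field $v\in C_w([0,\infty);L^2_{\rm div})\cap L^2_{\rm loc}([0,\infty);H^1_{\rm div})$ with $v(0)=v_0$, which satisfies~\eqref{NS} with $\sigma=\sigma[v]$ against divergence free test fields, and such that, for all $t$ and all nonnegative $\zeta\in C^1([0,t])$,
\begin{equation}\label{LH}
\Big[\zeta\frac\rho2\|v\|_\Omega^2\Big]_0^t+\int_0^t\zeta\Big(\nu\|\nabla v\|_\Omega^2+\int_\Omega(\sigma:D-f\cdot v)\Big)\le\int_0^t\zeta'\,\frac\rho2\|v\|_\Omega^2 .
\end{equation}
\end{definition}

Inequality~\eqref{LH} is the usual Leray-Hopf inequality for a given stress. It assumes nothing about the polymer, and strong solutions satisfy it with equality.

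\subsection{Main results}

The first result concerns the integral law.

\begin{theorem}[perpetual motion]\label{th:perp}
Let $\alpha=0$ and $\mu_0=\mu_*$.
\begin{itemize}
\item[(i)] For every $M>0$ there are $t^\star>0$ and a bounded, symmetric, trace free $\kappa$ such that $F(t^\star)$ is a rotation and $\int_0^{t^\star}\sigma:D\d t\le-M$.
\item[(ii)] There are $\nu_0>0$, $t^\star>0$, and a smooth divergence free field $v$ on $\R\times\T$, which is $t^\star$-periodic in time and vanishes near $t=0$, with the following property. For all $\rho>0$ and $0\le\nu\le\nu_0$, the field $v$ solves \eqref{NS}--\eqref{integral} with a force $f\in L^\infty_{\rm loc}([0,\infty)\times\T)$, and
\[
\int_{kt^\star}^{(k+1)t^\star}\!\!\int_\T f\cdot v\d x\d t\le-\frac14\qquad\text{for all }k=0,1,2,\dots
\]
\end{itemize}
\end{theorem}

In particular, for $\nu\le\nu_0$, no functional $\mathcal E$ which is bounded below and finite at equilibrium can satisfy $\mathcal E(t)\le\mathcal E(0)+\int_0^t\int f\cdot v$ for all solutions. This is so however $\mathcal E$ depends on the history of the flow.

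We turn to the kinetic equation. Let $\Phi$ be the set of positive test functions such that $\langle\varphi^{-d}\rangle_0=1$, and define
\begin{equation}\label{U}
\U(\mu)=1-\inf_{\varphi\in\Phi}\mu_\varphi,\qquad \F(t)=\int_I\U(\mu(t,s))\d s .
\end{equation}
For a smooth positive density $\psi$, Lemma~\ref{l:U} gives
\begin{equation}\label{renyi}
\U(\mu)=1-\big\langle\psi^{\frac d{d+1}}\big\rangle_0^{\frac{d+1}d}.
\end{equation}

\begin{theorem}[H-theorem]\label{th:H}
Let $\alpha=1$. Every solution of the constitutive problem satisfies, for all $t_0\le t$,
\begin{equation}\label{H1}
\F(t)\le\F(t_0)+\int_{t_0}^t\sigma:D\d t' .
\end{equation}
Moreover there is $c_d\in(0,1]$, depending only on $d$, such that for all $\nu>0$ and $0\le\lambda\le c_d\min(1,\nu)$,
\begin{equation}\label{H2}
e^{\lambda t}\F(t)\le2\F(0)+\int_0^te^{\lambda t'}\big(\sigma:D+\nu|D|^2\big)\d t' .
\end{equation}
\end{theorem}

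For the coupled system, we set $\mathcal E(t)=\frac\rho2\|v(t)\|_\Omega^2+\int_\Omega\F(t,x)\d x$. When $\alpha=0$, we use this notation with $\F=\frac15\|S\|^2$.

\begin{theorem}[return to equilibrium]\label{th:relax}
Let $\rho>0$. Assume either that $\alpha=1$ and $\nu>0$, or that $\alpha=0$ and $\nu\ge\frac13$. Let $\lambda=\min\big(c_d,\;c_d\nu,\;\nu\lambda_1/(4\rho)\big)$. Then every weak solution satisfies, for all $t\ge0$,
\begin{equation}\label{decay}
e^{\lambda t}\mathcal E(t)+\frac\nu4\int_0^te^{\lambda t'}\|\nabla v\|_\Omega^2\d t'\le2\mathcal E(0)+\frac2{\nu\lambda_1}\int_0^te^{\lambda t'}\|f\|_\Omega^2\d t' .
\end{equation}
In particular, for $\alpha=1$ and $f=0$,
\[
\rho\|v(t)\|_\Omega^2+\int_\Omega\int_I\|\mu(t,x,s)-\mu_*\|_\TV^2\d s\d x\le C_d\,\mathcal E(0)\,e^{-\lambda t}.
\]
\end{theorem}

The rate does not depend on the data. The following statement shows that the theorem applies to all data.

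\begin{proposition}\label{p:exist}
For $\alpha\in\{0,1\}$ and $\rho,\nu>0$, a weak solution exists for all $(v_0,\mu_0,f)$ as above.
\end{proposition}

\section{Preliminaries}\label{s:prelim}

\subsection{A linear parabolic problem}\label{s:lin}

Suppose that $g(t,0)=0$ and that $\gamma(t)=\|\partial_sg(t)\|_{L^\infty(I)}$ belongs to $L^2(0,t^\star)$. Consider
\begin{equation}\label{lin}
\P a=h,\qquad a|_{s=\pm1/2}=b(t),\qquad a|_{t=0}=a_0,
\end{equation}
with $a_0\in L^2(I)$, $b\in H^1(0,t^\star)$ and $h\in L^1(0,t^\star;L^2(I))$. We recall some classical facts~\cite{LSU,Freidlin}.

There is a unique solution in $\mathscr H$. It is bounded in terms of the data, with a constant that depends only on $t^\star$ and $\|\gamma\|_{L^2}$. It is nonnegative if the data are. When $b=0$, testing with $a$ gives
\begin{equation}\label{L2}
\|a(t)\|\le e^{\frac12\int_0^t\gamma}\Big(\|a_0\|+\int_0^t\|h\|\Big),
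\end{equation}
and this remains true with any positive coefficient in front of $\partial_s^2$.

When $h=0$ and $a_0$ is bounded, the solution is given by the Feynman-Kac formula. Extend $g$ by constants outside $I$, let $B$ be a Brownian motion, and for given $(t,s)$ define
\begin{equation}\label{Y}
Y_\theta=s-\int_\theta^tg(\theta',Y_{\theta'})\d\theta'+\sqrt2\,B_{t-\theta},\qquad
\tau=\sup\{\theta\in[0,t]:|Y_\theta|\ge\tfrac12\},
\end{equation}
with $\sup\emptyset=-1$. With $\tau^+=\max(\tau,0)$ and $Z=\exp\big(-\alpha\int_{\tau^+}^t\partial_sg(\theta,Y_\theta)\d\theta\big)$, we have
\begin{equation}\label{FK}
a(t,s)=\E\big[Z\,\big(b(\tau)\mathbf 1_{\tau\ge0}+a_0(Y_0)\mathbf 1_{\tau<0}\big)\big].
\end{equation}
In particular $\|a\|_{L^\infty}\le e^{\alpha\int\gamma}\max(\|a_0\|_{L^\infty},\|b\|_{L^\infty})$.

\subsection{The constitutive problem}

\begin{proposition}\label{p:const}
The constitutive problem has a unique solution. For each test function $\varphi$, the function
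\begin{equation}\label{comoving}
a(t,s)=\int\varphi\big(F(t)^{-1}\xi\big)\,\mu(t,s,\mathrm d\xi)
\end{equation}
solves $\P a=0$, with boundary value $\int\varphi(F(t)^{-1}\xi)\,\mu_*(\mathrm d\xi)$.

Moreover, there are a constant $C$, depending only on $t^\star$ and $\|\kappa\|_{L^2}$, and a function $\chi(t)\ge1$, depending on $(\kappa,\mu_0)$ and with $\|\chi\|_{L^2}\le C$, such that the solution for any other data $(\kappa',\mu_0')$ satisfies
\begin{equation}\label{stab}
\|S'(t)-S(t)\|\le C\sup_s\|\mu_0'-\mu_0\|_\TV+C\int_0^t\chi\,|\kappa'-\kappa| .
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: frozen drift} Fix $\bar S$ with $|\bar S|\le1$, and let $g=\kappa:\int_0^s\bar S$. We solve~\eqref{const}, which is now linear, among positive measures of bounded mass.

The data of~\eqref{const} for the test function $\varphi(A\,\cdot)$ are smooth in $A\in\SL$. Hence $A\mapsto\mu_{\varphi(A\cdot)}$ is smooth with values in $\mathscr H$. By the Sobolev embedding in the variable $A$, the supremum over a compact set of $A$ of the $H^1(I)$ norm of this function, or of its derivatives in $A$, belongs to $L^2(0,t^\star)$. We may thus substitute $A=F(t)^{-1}$ and use the chain rule. This turns~\eqref{const} into $\P a=0$ for~\eqref{comoving}. The converse follows in the same way by substituting $A=F(t)$. By~\eqref{FK}, the unique solution is
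\begin{equation}\label{rep}
\mu_\varphi(t,s)=\E\Big[Z\int\varphi\big(F(t)F(\tau^+)^{-1}\xi\big)\,\mu^\tau(\mathrm d\xi)\Big],
\end{equation}
where $\mu^\tau=\mu_*$ if $\tau\ge0$, and $\mu^\tau=\mu_0(Y_0)$ otherwise. Let $\tilde S$ be the trace free part of $\mu_\Sigma$.

\step{Step 2: comparison of two frozen problems} Let $a^A$ be the function~\eqref{comoving} for $\varphi=\Sigma(A\,\cdot)$. Set $\chi=1+\sup_A\|\partial_sa^A\|$, where $|A|\le\sqrt d\exp\|\kappa\|_{L^1}$. As in Step 1, $\|\chi\|_{L^2}\le C$.

Consider other data $(\kappa',\mu_0',\bar S')$ and a time $t$ with $\int_0^t|\kappa'-\kappa|\le1$. Put $a=a^{F(t)}$, so that $a(t)=\mu_\Sigma(t)$, and define $a'$ in the same way. Let $\hat a$ solve~\eqref{lin} with $h=0$, with the drift $g'$, and with the initial and boundary values of $a$.

The data of $a'$ and $\hat a$ differ uniformly by at most $C\sup_s\|\mu_0'-\mu_0\|_\TV+C\int_0^t|\kappa'-\kappa|$. By~\eqref{FK}, so do $a'$ and $\hat a$. Next, $\hat a-a$ has zero initial and boundary values, and its source is $-(g'-g)\partial_sa-\alpha\,\partial_s(g'-g)\,a$. The $L^2(I)$ norm of this source is at most $C\chi\|\partial_s(g'-g)\|$. By~\eqref{L2},
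\begin{equation}\label{frozen}
\|\tilde S'-\tilde S\|(t)\le C\sup_s\|\mu_0'-\mu_0\|_\TV+C\int_0^t\chi\big(|\kappa'-\kappa|+|\kappa|\,\|\bar S'-\bar S\|\big).
\end{equation}

\step{Step 3: fixed point} Let $\Pi$ be the projection on the unit ball of matrices. For identical $(\kappa,\mu_0)$, \eqref{frozen} gives $\|\tilde S'-\tilde S\|^2(t)\le C\int_0^t|\kappa|^2\|\bar S'-\bar S\|^2$. Hence an iterate of $\bar S\mapsto\Pi\tilde S$ is a contraction in $C([0,t^\star];L^2(I))$, and there is a unique fixed point.

It remains to see that the mass $n$ of $\mu$ equals $1$, since then $\Pi\tilde S=\tilde S$. This is clear if $\alpha=0$. If $\alpha=1$, take $\varphi=|\xi|$ in~\eqref{const} to get $\P(n-1)=\kappa:(\tilde S-\Pi\tilde S)$. As $|\tilde S|\le n$, the right hand side is bounded by $|\kappa||n-1|$. Then~\eqref{L2} and the Gronwall lemma give $n=1$.

Finally, \eqref{stab} follows from~\eqref{frozen} and the Gronwall lemma when $\int_0^t|\kappa'-\kappa|\le1$. It is trivial otherwise, because $\|S'-S\|\le2$.
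\end{proof}

\begin{remark}\label{r:K}
For $\alpha=0$ and $T\le t$, the kernel of~\eqref{integral} is $K(t,T,s)=\Pr(\tau<t-T)$, by~\eqref{FK}, and $G(t,T)=F(t)F(t-T)^{-1}$. So~\eqref{rep} with $\varphi=\mathscr S$ is exactly the integral in~\eqref{integral}. We also note that the solution and $\chi$ depend measurably on parameters, by their construction.
\end{remark}

\subsection{Some properties of the function $\U$}

\begin{lemma}\label{l:U}
If $\varphi\in\Phi$ and $A\in\SL$, then $\varphi(A\,\cdot)\in\Phi$ and $\langle\varphi\rangle_0\ge1$. The function $\U$ is convex, takes its values in $[0,1]$, vanishes at $\mu_*$, and satisfies~\eqref{renyi}. Moreover
\begin{equation}\label{pinsker}
\|\mu-\mu_*\|_\TV^2\le C_d\,\U(\mu).
\end{equation}
\end{lemma}

\begin{proof}
The number $\langle\varphi^{-d}\rangle_0$ is the volume of $\{\varphi\le1\}$ divided by that of the unit ball. It is therefore invariant under $\SL$. The Jensen inequality gives $\langle\varphi\rangle_0\ge\langle\varphi^{-d}\rangle_0^{-1/d}=1$. Since $|\xi|$ belongs to $\Phi$, we get $0\le\U\le1$ and $\U(\mu_*)=0$. Convexity is clear from~\eqref{U}. The H\"older inequality gives $\langle\psi^{d/(d+1)}\rangle_0\le\langle\psi\varphi\rangle_0^{d/(d+1)}$, with equality when $\varphi$ is proportional to $\psi^{-1/(d+1)}$ on the sphere. This is~\eqref{renyi}.

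Let $h$ be smooth on the sphere, with $|h|\le1$, $\langle h\rangle_0=0$ and $y=\mu_h\ge0$. For $0\le\eps\le\frac12$ we have $c=\langle(1-\eps h)^{-d}\rangle_0^{1/d}\le1+C\eps^2$, with $C\ge1$. The homogeneous extension of $c(1-\eps h)$ belongs to $\Phi$, so that $\U(\mu)\ge\eps y-C\eps^2$. Choosing $\eps=y/(2C)$ gives $\U(\mu)\ge y^2/(4C)$. The supremum over $h$ yields~\eqref{pinsker}.
\end{proof}

The infimum in~\eqref{U} can be taken over a fixed countable subset of $\Phi$, so $\U$ is measurable.

\section{Proof of the perpetual motion result: Theorem~\ref{th:perp}}\label{s:perp}

In this section $\alpha=0$ and $\mu_0=\mu_*$.

\subsection{Strategy: a cycle which discards less tube than it takes in}

The work received by the polymer is the net length of tube which leaves through the ends of the chain. We will take in thin alternate layers of tube, created at two different deformations $z_1$ and $z_2$. A short rest at $z_2$ mixes them. When we go back to $z_1$, the integral law multiplies the length of the mixture by the \emph{geometric} mean of the two stretch factors. For suitable proportions, the mixture becomes shorter than what was taken in, and we then push it out. The rest of the tube is a prestretched core, which allows us to travel between $z_1$ and $z_2$ at no cost.

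We first build this cycle for a single particle. We then impose it on most particles of the torus.

\subsection{Planar deformations}

We only use gradients $\kappa$ which act in the plane $(x_1,x_2)$, and we identify them, as well as $F$, with $2\times2$ matrices. The shape $z=F^TF$ belongs to the set $\H$ of symmetric positive matrices of determinant $1$. This is the hyperbolic plane, for the distance $r$ such that $z'^{-1}z$ has eigenvalues $e^{\pm r}$. We use polar coordinates $(r,\phi)$ centered at $o=\Id$.

If $F$ and $F'$ have shapes $z$ and $z'$, then
\[
\log\langle|FF'^{-1}u|\rangle_0=W(z,z'):=w(\operatorname{dist}(z,z')),\qquad
w(r)=\log\big\langle(e^ru_1^2+e^{-r}u_2^2+u_3^2)^{1/2}\big\rangle_0,
\]
where $u_3=0$ if $d=2$. The function $W$ is smooth. The function $w$ is even and analytic, $w(0)=0$, and $w\to\infty$ at infinity. It is convex, since sums of log-convex functions are log-convex. Therefore $w'>0$ on $(0,\infty)$. We fix $R$ by
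\[
w(2R)=4,
\]
and we set $z_1=(R,0)$, $z_2=(R,\pi)$ and $\B=\{r\le R+1\}$.

Let $z(t)$ be a Lipschitz path starting from $o$. We can realize it by solving $\dot F=\kappa F$ with $D=\frac12F^{-T}\dot zF^{-1}$ and any choice of skew part. Two choices will be useful: $\kappa=D$, and $\kappa=D+2^{-1/2}|D|\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The second has zero trace and determinant, so it is a simple shear.

Let $m(t,s)$ be the law of $z(\tau^+)$, the shape at which the segment was created. By~\eqref{FK}, \eqref{rep} and~\eqref{potential}, for smooth $\varphi$ on $\H$,
\begin{equation}\label{m}
\P m_\varphi=0,\qquad m_\varphi|_{s=\pm1/2}=\varphi(z(t)),\qquad
\partial_sg=\int\partial_tW(z(t),y)\,m(t,s,\mathrm dy).
\end{equation}
By uniqueness, $m$ and $g$ depend only on the path, $m$ is even in $s$, and $g$ is odd. The work received up to time $t$ is $c(t)=\int_0^t\int_I\partial_sg$.

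\subsection{Reachable states}

Let $\cR_0$ be the set of triples $(z(t),m(t),c(t))$ produced by Lipschitz paths in $\B$. Let $\cR$ be its closure, where $m$ is regarded as the measure $m(s,\mathrm dy)\d s$ on $\bar I\times\B$, with the weak topology. This topology averages out fine layers. The first lemma says that the dynamics does the same.

\begin{lemma}\label{l:mix}
Every $(z,m,c)\in\cR$ is the limit of a sequence $(z^n,m^n,c^n)\in\cR_0$ such that $m^n_\varphi\to m_\varphi$ strongly in $L^2(I)$ for all $\varphi\in C(\B)$.
\end{lemma}

\begin{proof}
Take any approximating sequence, and let each of its members rest during a time $\eps$. No work is exchanged, and $m^n_\varphi-\varphi(z^n)$ evolves by the Dirichlet heat semigroup, which is compact. The new sequence converges strongly to $\varphi(z)+e^{\eps\partial_s^2}(m_\varphi-\varphi(z))$. Let $\eps\to0$ and take a diagonal sequence.
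\end{proof}

The second lemma describes a fast deformation. Given $(z_0,m_0,c_0)\in\cR$ and $0<b\le\frac12$, define the stretch factor and the stretched length by
\[
J(z,s)=\exp\int\big(W(z,y)-W(z_0,y)\big)\,m_0(s,\mathrm dy),\qquad L_b(z)=\int_{-b}^bJ(z,s)\d s .
\]

\begin{lemma}\label{l:fast}
Let $z:[0,1]\to\{r\le R\}$ be a $C^1$ path starting from $z_0$, such that $L_b(z(t))\le1$ for all $t$. Then there is $(z(1),m_1,c_1)\in\cR$ with the following properties.
\begin{itemize}
\item[(a)] $m_1\big(\int_0^sJ(z(1),s')\d s'\big)=m_0(s)$ for almost every $|s|<b$.
\item[(b)] If $b=\frac12$, then for almost every $|s|>\frac12L_b(z(1))$, $m_1(s)$ is a Dirac mass at a point of the path.
\item[(c)] $\big|c_1-c_0-(L_b(z(1))-2b)\big|\le C\int_0^1\big(1-L_b(z(t))\big)|\dot z(t)|\d t$, where $C$ is a fixed constant.
\end{itemize}
\end{lemma}

\begin{proof}
\step{Step 1: vanishing diffusion} Approximate $(z_0,m_0,c_0)$ by $(z_0^n,m_0^n,c_0^n)$ as in Lemma~\ref{l:mix}. Let $z^n(\cdot)$ be the image of $z(\cdot)$ by an isometry of $\H$ which sends $z_0$ to $z_0^n$ and tends to the identity. Continue the $n$-th flow by running through $z^n(\cdot)$ in time $1/n$. In the variable $t\in[0,1]$, we obtain~\eqref{m} with diffusion coefficient $1/n$, and $\partial_sg^n$ is uniformly bounded. Extract a subsequence such that $\partial_sg^n\rightharpoonup\partial_sg$ weakly-$*$, with $g$ odd.

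Fix $t$. Let $Y^n$ be the process~\eqref{Y} with drift $g^n$ and noise $\sqrt{2/n}\,B$. Let $Y$ be the backward characteristic of $g$ from $(t,s)$, and let $\tau(s)$ be its exit time. The integrals $\int_\theta^t(g^n-g)(\theta',Y_{\theta'})\d\theta'$ tend to $0$ by weak convergence, and uniformly in $\theta$ by equicontinuity. By the Gronwall lemma, $Y^n\to Y$ uniformly, for every Brownian path.

Define $\tau'(s)$ as $\tau(s)$, but with the strict inequality $|Y_\theta|>\frac12$. The limit points of the exit times of $Y^n$ lie in $[\tau'(s),\tau(s)]$. Since $|Y_\theta|$ is strictly increasing in $|s|$, we have $\tau'(s)\le\tau(s)\le\tau'(s')$ whenever $|s|<|s'|$. Hence $\tau'=\tau$ except at countably many $s$, and there the exit times converge. Define
\[
m(t,s)=\delta_{z(\tau(s))}\ \text{ if }\tau(s)\ge0,\qquad m(t,s)=m_0(Y_0)\ \text{ otherwise.}
\]
We claim that $m^n_\varphi(t)\to m_\varphi(t)$ in $L^2(I)$. If the initial values $(m_0^n)_\varphi$ and $(m_0)_\varphi$ are replaced by one continuous function $a_0$, this follows from~\eqref{FK} and dominated convergence. The error caused by this replacement is at most $C\|(m_0^n)_\varphi-a_0\|$, by~\eqref{L2}. For the limit it is at most $C\|(m_0)_\varphi-a_0\|$, because $s\mapsto Y_0$ is bi-Lipschitz. This proves the claim.

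Consequently the last identity in~\eqref{m} holds for the limit, and the triple formed by $z(1)$, $m_1=m(1)$ and $c_1=c_0+\int_0^1\int_I\partial_sg$ belongs to $\cR$.

\step{Step 2: identification} Let $y(t,s)$ be the forward characteristic of $g$ from $s\in(0,b)$. As long as it stays in $I$, so do those issued from $(0,s)$. Along them $m$ is constant, so their Jacobian $\exp\int\partial_sg$ equals $J(z(t),\cdot)$. Thus
\[
y(t,s)=\int_0^sJ(z(t),s')\d s'<\tfrac12L_b(z(t))\le\tfrac12,
\]
and the characteristic never leaves $I$. This gives (a). If $b=\frac12$, the backward characteristics from the other points must leave $I$, which gives (b).

Finally, the integral of $\partial_sg$ over $|s|<y(t,b)=\frac12L_b(z(t))$ equals $2g(t,y(t,b))=\frac{\mathrm d}{\mathrm dt}L_b(z(t))$. On the rest of $I$ we use $|\partial_sg|\le C|\dot z|$. This gives (c).
\end{proof}

\subsection{A cycle with negative work}

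Let $\Lambda(r)=e^{w(r)-w(R)}$. We say that a state $(z,m,c)\in\cR$, with $z=(r,\phi)$ and $r\le R$, \emph{has a core} if $m(s)=\delta_o$ for $|s|<\frac12\Lambda(r)$. The rest of $I$ is called the \emph{shell}. Its length is $\ell=1-\Lambda(r)$. Since $\Lambda'(R)>0$, we have $R-r=O(\ell)$ for small $\ell$.

For such a state, $L_{1/2}(r',\phi')$ is the sum of $\Lambda(r')$ and a nonnegative function whose $C^1$ norm is $O(\ell)$. Hence there are $\ell_0,r_0>0$ such that, if $\ell\le\ell_0$, the following holds on the annulus $R-r_0\le r'\le R$, which contains $z$. The radial derivative of $L_{1/2}$ is bounded below by a fixed positive constant, $L_{1/2}\ge1$ on the outer circle, and $L_{1/2}<1-2\ell_0$ on the inner circle. In particular $\{L_{1/2}=1\}$ is a smooth closed curve through $z$, parametrized by the angle.

Lemma~\ref{l:fast} then provides three moves, each of which leads to a state with a core.
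\begin{itemize}
\item[$-$] \emph{Turn.} Follow the curve $\{L_{1/2}=1\}$ up to any prescribed angle, with $b=\frac12$. No tube enters or leaves, and the work is $0$.
\item[$-$] \emph{Intake of length $\iota\le\ell_0$.} Move radially inward until $L_{1/2}=1-\iota$, with $b=\frac12$. The path has length $O(\iota)$. A new outer layer of total length $\iota$ appears, made of Dirac masses at points of the path. The work is $-\iota+O(\iota^2)$.
\item[$-$] \emph{Discharge.} Move radially outward up to the radius $R$, with $b=\frac12\Lambda(r)$. The core fills $I$, so the final state is $m\equiv\delta_o$. The work is $\ell+O(\ell^2)$.
\end{itemize}

\begin{lemma}\label{l:cycle}
There is $\eta>0$ such that, if $(z_1,\delta_o,c)\in\cR$, then $(z_1,\delta_o,c')\in\cR$ for some $c'\le c-\eta/10$.
\end{lemma}

\begin{proof}
Let $\eta$ be small. All the constants below are independent of $\eta$, $c$ and $n$.

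\step{Step 1: layering} Perform $n$ times the following operations: turn to the angle $0$, take in the length $\frac34e^{-4}\eta/n$, turn to the angle $\pi$, take in the length $\frac14\eta/n$. The total intake is less than $\eta$, and the total work is at most $-\frac\eta4+O(\eta^2)$.

Each element of the shell carries a Dirac mass $\delta_y$. Let $z'$ be the shape at the end of the intake which created it. At a later shape $z$, its length has been multiplied by $e^{W(z,y)-W(z',y)}$. Since $0\le W\le4$ on $\{r\le R\}$, the shell is never longer than $e^4\eta$. So all the moves are allowed if $e^4\eta\le\ell_0$, and $R-r=O(\eta)$ throughout. The points $y$ lie in two disjoint closed balls $N_1$ and $N_2$, of radius $O(\eta)$, centered at $z_1$ and $z_2$.

At the end, the shape is within $O(\eta)$ of $z_2$. Since $W(z_2,z_1)=4$, the shell consists of $n$ layers of length $\frac{3\eta}{4n}(1+O(\eta))$ carried by $N_1$, which alternate with $n$ layers of length $\frac{\eta}{4n}(1+O(\eta))$ carried by $N_2$.

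\step{Step 2: mixing} Let $n\to\infty$ along a subsequence. Since $\cR$ is closed, we obtain a state with a core, whose shape is within $O(\eta)$ of $z_2$ and whose shell has length $\eta(1+O(\eta))$. At almost every point of the shell, $m(s)$ is carried by $N_1\cup N_2$ and gives the weight $\frac34+O(\eta)$ to $N_1$.

\step{Step 3: return} Turn to the angle $0$. The new shape is within $O(\eta)$ of $z_1$. On the shell, the stretch factor is
\[
J=\exp\Big(\tfrac34(0-4)+\tfrac14(4-0)+O(\eta)\Big)=e^{-2}(1+O(\eta)).
\]
Now discharge. We reach $(z_1,\delta_o,c')$, with
\[
c'-c\le\Big(e^{-2}-\frac14\Big)\eta+O(\eta^2).
\]
Since $e^{-2}-\frac14<-0.11$, the lemma follows for $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perp} (i)]
Apply Lemma~\ref{l:fast} to $(o,\delta_o,0)$, along the radius from $o$ to $z_1$, with $b=\frac12e^{-w(R)}$. This gives a state $(z_1,\delta_o,c)\in\cR$. By iterating Lemma~\ref{l:cycle}, we see that $c$ is not bounded below on $\cR$. Hence it is not bounded below on $\cR_0$. Since $|\partial_sg|\le C|\dot z|$, any path in $\B$ can be brought back to $o$ at a bounded cost. We realize the resulting closed path with $\kappa=D$.
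\end{proof}

\subsection{The work in a strong shear}

A simple shear cannot be imposed on the whole torus. It can be imposed outside a thin layer in which the fluid shears strongly in the opposite direction. The next lemma shows that such layers cost little.

\begin{lemma}\label{l:shear}
Let $N\neq0$ satisfy $N^2=0$. Suppose that the initial measures $\mu_0(s)$ are carried by a fixed compact subset of $\SL$, and let $\kappa=qN$ on $[0,t^\star]$, with $q\in\R$. Then $\int_0^{t^\star}\sigma:D\d t=o(|q|)$ as $|q|\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $q>0$. For $G_0$ in a compact set, the function $k(y)=\langle|(\Id+yN)G_0u|\rangle_0$ is convex, and satisfies $|k'|\le C$ and $k\ge(1+|y|)/C$. By~\eqref{potential},
\begin{equation}\label{shear}
\big|N:\mathscr S((\Id+yN)G_0)\big|=\frac{|k'(y)|}{k(y)}\le\frac C{1+|y|}.
\end{equation}
If $G_0=\Id$, then $k'(0)=0$, so that $k'(y)\ge0$ for $y\ge0$.

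In~\eqref{rep}, the segments created after time $0$ therefore contribute nonnegatively to $N:S$. The others have $y=qt$. It follows that $\partial_sg(t,s)\ge-Cq/(1+qt)\ge-C/t$.

Fix $t>0$, $s\in I$ and $0<h\le t/2$. On $[t-h,t]$, the drift of the backward process~\eqref{Y} toward the ends of $I$ is at most $C/t$. Thus the event $\tau\ge t-h$ implies
\[
\tfrac12-|s|\le Ch/t+2\sqrt2\,\sup_{[0,h]}|B| .
\]
Its probability tends to $0$ with $h$, uniformly in $q$. Outside this event, \eqref{shear} applies with $y\ge qh$. Taking $h=q^{-1/2}$, we get $N:S(t,s)\to0$. We conclude by dominated convergence.
\end{proof}

\subsection{End of the proof}

\step{Step 1: a sequence of shears} By part (i), there is a path whose work is less than $-4$. We realize it by simple shears. By~\eqref{stab}, the work is continuous with respect to $\kappa\in L^2$. We may therefore assume that
\[
\kappa=\beta_j\,n_j^\perp\otimes n_j\quad\text{on }(t_{j-1},t_j),\qquad j=1,\dots,j^\star,
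\]
with $\beta_j\ne0$ and $n_j\in\mathbb Z^2\setminus\{0\}$, and that the work is less than $-3$.

\step{Step 2: a flow on the torus} Let $h_\eps$ be smooth, $1$-periodic and of zero mean, with $|h_\eps'|\le C/\eps$, and with $h_\eps'=1$ outside an interval of length $\eps$. Let $\vartheta_j$ be independent uniform random phases. Define
\[
v(t,x)=\beta_j\,h_\eps(n_j\cdot x+\vartheta_j)\,n_j^\perp\quad\text{on }(t_{j-1},t_j).
\]
This field is divergence free, and $n_j\cdot X(t,x)$ is constant during the $j$-th step. The particle $x$ therefore experiences the gradient $q_j\beta_j\,n_j^\perp\otimes n_j$, where $q_j=h_\eps'(n_j\cdot X(t_{j-1},x)+\vartheta_j)$. Since $X(t_{j-1},x)$ depends only on the earlier phases, the $q_j$ are independent. They satisfy $\Pr(q_j\ne1)\le\eps$ and $\E|q_j|\le C$.

Let $c_j(q_1,\dots,q_j)$ be the work received by this particle during the $j$-th step. We have $|c_j|\le C|q_j|$. By independence, the event that $q_k\neq1$ for some $k<j$ contributes $O(\eps)$ to $\E c_j$. By Lemma~\ref{l:shear}, for each $\eta>0$ we have $|c_j(1,\dots,1,q)|\le C_\eta+\eta|q|$. So the event that $q_k=1$ for all $k<j$ and $q_j\ne1$ contributes at most $C_\eta\eps+C\eta$. Hence $\E c_j\to c_j(1,\dots,1)$ as $\eps\to0$.

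The law of the $q_j$ does not depend on $x$. We can thus fix $\eps$ and the phases so that $\int\!\!\int_\T\sigma:D<-2$.

\step{Step 3: smoothing and repetition} On each step, multiply $v$ by a smooth function of time which has compact support in the step, has mean value $1$, and is close to $1$ in $L^2$. The $q_j$ are unchanged. By~\eqref{stab}, the total work remains less than $-1$.

Add a rest period of length $t_r$, and extend $v$ periodically in time. During a rest, $\mu-\mu_*$ solves the heat equation with Dirichlet conditions. At the beginning of each period, every particle therefore satisfies $\sup_s\|\mu-\mu_*\|_\TV\le Ce^{-\pi^2t_r}$. By~\eqref{stab}, applied on the active part of the period, the work during each period is at most $-\frac12$ if $t_r$ is large.

Finally, take $p=0$ and $f=\rho\,\mathrm d_tv-\nu\Delta v-\div\sigma$. By~\eqref{stab}, $\sigma$ is Lipschitz in $x$, locally uniformly in time, so $f$ is locally bounded. Over one period,
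\[
\int\!\!\int_\T f\cdot v=\nu\int\!\!\int_\T|\nabla v|^2+\int\!\!\int_\T\sigma:D\le-\frac14,
\]
provided that $\nu\le\nu_0:=\big(4\int\!\!\int_\T|\nabla v|^2\big)^{-1}$. This proves (ii). \qed

\section{Proof of the H-theorem: Theorem~\ref{th:H}}\label{s:H}

In this section $\alpha=1$, so that $\P a=\partial_ta+\partial_s(ga)-\partial_s^2a$.

\subsection{Comparison with a scalar equation}

Let $U$ solve
\begin{equation}\label{eqU}
\P U=\partial_sg,\qquad U|_{s=\pm1/2}=0,\qquad U(t_0,s)=\U(\mu(t_0,s)).
\end{equation}

\begin{lemma}\label{l:comp}
For all $t\ge t_0$ and almost every $s$, we have $0\le\U(\mu(t,s))\le U(t,s)\le1$.
\end{lemma}

\begin{proof}
The function $V=1-U$ solves $\P V=0$ and equals $1$ on the boundary. Its initial value is nonnegative, so $V\ge0$.

Fix $t_1\ge t_0$ and $\varphi\in\Phi$, and let $\varphi^t=\varphi(F(t_1)F(t)^{-1}\,\cdot)$. By Proposition~\ref{p:const}, the function $a(t,s)=\mu_{\varphi^t}(t,s)$ solves $\P a=0$. By Lemma~\ref{l:U}, $\varphi^t\in\Phi$ for all $t$. Hence $a\ge V$ at time $t_0$, by the definition of $\U$, and $a=\langle\varphi^t\rangle_0\ge1$ on the boundary. The comparison principle gives $\mu_\varphi(t_1,s)=a(t_1,s)\ge V(t_1,s)$. It remains to take the infimum over $\varphi$.
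\end{proof}

\subsection{Weighted balance and conclusion}

We claim that, for every nonnegative $k\in C^2(\bar I)$, in the sense of distributions in time,
\begin{equation}\label{weight}
\frac{\mathrm d}{\mathrm dt}\int_IkU\le\int_Ik\,\partial_sg+\int_Ik'gU+\int_Ik''U .
\end{equation}
Test~\eqref{eqU} with $k\zeta_\eps$, where $\zeta_\eps=\min(1,\operatorname{dist}(s,\partial I)/\eps)$. The terms which contain $\zeta_\eps'$ are
\[
\int_Ik\zeta_\eps'\,(gU-\partial_sU)=\int_I\zeta_\eps'\,(kg+k')\,U-\frac1\eps\sum_\pm(kU)\big(\pm(\tfrac12-\eps)\big).
\]
The last term is nonpositive, because $U\ge0$. The previous one tends to $0$ in $L^1_t$, because $|U|\le\sqrt\eps\,\|\partial_sU\|$ on the support of $\zeta_\eps'$. The terms without $\zeta_\eps'$ converge to the right hand side of~\eqref{weight}, which proves the claim.

For $k=1$, the right hand side of~\eqref{weight} is $\sigma:D$. Together with Lemma~\ref{l:comp}, this gives~\eqref{H1}.

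For~\eqref{H2}, take $t_0=0$ and $k=1+\eps(\frac14-s^2)$, with $0<\eps\le1$. Set $Q=\int_IU$ and $E=\int_IkU$, so that $\F\le Q\le E\le2Q$ and $Q\le1$. By~\eqref{pinsker} and Lemma~\ref{l:comp}, we have $|S|^2\le CU$. Therefore
\[
\|g\|_{L^\infty(I)}\le\|\partial_sg\|_{L^1(I)}\le C|D|\sqrt Q,
\]
and~\eqref{weight} gives
\[
E'\le\sigma:D+\eps\big(C|D|\sqrt Q-2Q\big)\le\sigma:D+\eps\big(C_1|D|^2-Q\big),
\]
where $C_1\ge1$ depends only on $d$. Choose $\eps=\min(1,\nu)/C_1$. For $0\le\lambda\le\eps/2$ we obtain $E'+\lambda E\le\sigma:D+\nu|D|^2$. Since $E(0)\le2\F(0)$, this gives~\eqref{H2} with $c_d=1/(2C_1)$. \qed

\section{Long time behavior}\label{s:relax}

\subsection{The integral law with a large solvent viscosity}

\begin{lemma}\label{l:dilute}
Let $\alpha=0$, $\nu\ge\frac13$ and $0\le\lambda\le1$. Then~\eqref{H2} holds with $\F=\frac15\|S\|^2$.
\end{lemma}

\begin{proof}
We have $\P S=\mu_{\L_\kappa\Sigma}$, and $S=0$ on the boundary. The skew part of $\kappa$ contributes a commutator with $S$, which is orthogonal to $S$. For the symmetric part, write $e=\xi/|\xi|$ and $De=\beta e+e'$, with $e'\perp e$. Then
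\[
\L_D\Big(\frac{\xi\otimes\xi}{|\xi|}\Big)=|\xi|\,\big(\beta\,e\otimes e+e'\otimes e+e\otimes e'\big),
\]
whose norm is at most $|\xi||D|$. Differentiating the denominator $\langle|Gu|\rangle_0$ adds the term $-(D:\Sigma)\Sigma$. So $|\L_D\Sigma|\le2|D|$. Since $|S|\le1$ and $|\partial_sg|\le|D|$, testing with $S$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|S\|^2+\pi^2\|S\|^2\le\frac52|D|\,\|S\| .
\]
As $|\sigma:D|\le|D|\|S\|$, it follows that
\[
\F'+\frac{2\pi^2}5\|S\|^2\le\sigma:D+2|D|\,\|S\|\le\sigma:D+\frac13|D|^2+3\|S\|^2 .
\]
Since $\frac{2\pi^2}5-3>\frac15$, we get $\F'+\F\le\sigma:D+\nu|D|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:relax}}

Inequality~\eqref{H2} holds along almost every trajectory, by Theorem~\ref{th:H} or Lemma~\ref{l:dilute}. We integrate it over the trajectories, using that the flow preserves the measure. We then add~\eqref{LH} with $\zeta=e^{\lambda t}$. The terms $\sigma:D$ cancel. Since $\|D\|_\Omega^2=\frac12\|\nabla v\|_\Omega^2$, we obtain
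\[
e^{\lambda t}\mathcal E(t)+\int_0^te^{\lambda t'}\Big(\frac\nu2\|\nabla v\|_\Omega^2-\frac{\lambda\rho}2\|v\|_\Omega^2-\int_\Omega f\cdot v\Big)\d t'\le2\mathcal E(0).
\]
By the choice of $\lambda$, we have $\frac{\lambda\rho}2\|v\|_\Omega^2\le\frac\nu8\|\nabla v\|_\Omega^2$. Moreover $\int_\Omega f\cdot v\le\frac\nu8\|\nabla v\|_\Omega^2+\frac2{\nu\lambda_1}\|f\|_\Omega^2$. This gives~\eqref{decay}. The last assertion follows from~\eqref{pinsker}. \qed

\subsection{Proof of Proposition~\ref{p:exist}}

We follow the method of propagation of compactness of~\cite{LM00,LM07}; see also~\cite{Masmoudi}. We treat a bounded domain. For the torus, replace $\R^d$ by $\T$ below. Subsequences are extracted without mention, and an overline denotes a weak limit.

\step{Step 1: approximation} Let $v_n$ be a Leray-Hopf solution~\cite{Temam} of~\eqref{NS} with the delayed stress $\sigma_n(t)=\sigma[v_n](t-\frac1n)$, where $\sigma_n=0$ for $t<\frac1n$. It is constructed on successive intervals of length $\frac1n$, and it satisfies~\eqref{LH} with $\sigma_n$.

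Fix $t^\star$ and let $\mathcal Q=(0,t^\star)\times\Omega$. Since $|\sigma_n|\le1$, the usual bounds hold. They give $v_n\rightharpoonup v$ in $L^2(0,t^\star;H^1_{\rm div})$, $v_n\to v$ in $L^3(\mathcal Q)$, and $v_n(t)\rightharpoonup v(t)$ for all $t$. Let $\sigma_n\rightharpoonup\bar\sigma$, and set
\[
e=\overline{|\sigma[v_n]-\sigma[v]|^2}=\overline{|\sigma_n-\sigma[v]|^2}\ge\overline{|\sigma_n-\bar\sigma|^2}.
\]
It suffices to show that $e=0$. Indeed $\sigma_n\to\sigma[v]$ strongly in that case, and both~\eqref{NS} and~\eqref{LH} pass to the limit.

\step{Step 2: oscillations of the velocity gradient} Let $\tilde v_n$ and $\hat v_n$ solve the evolutionary Stokes system on $\R^d$, with zero initial data and with the respective forces $\div h_n$ and $-\rho\div(v_n\otimes v_n-v\otimes v)$, where $h_n=\mathbf 1_\Omega(\sigma_n-\bar\sigma)$. By the parabolic Calder\'on-Zygmund estimates, $\hat v_n$ and $\nabla\hat v_n$ tend to $0$ in $L^{3/2}$, while $\nabla\tilde v_n$ and the associated pressure are bounded in $L^2\cap L^4$. By compactness, $\tilde v_n\to0$ in $L^2_{\rm loc}$.

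Testing the equation of $\tilde v_n$ with $\tilde v_n$ times a cutoff function, we find $\nu\overline{|\nabla\tilde v_n|^2}=-\overline{h_n:\nabla\tilde v_n}$. Hence
\begin{equation}\label{flux}
\overline{|\nabla\tilde v_n|^2}\le\nu^{-2}e\quad\text{almost everywhere in }\mathcal Q.
\end{equation}
The remainder $v_n-v-\tilde v_n-\hat v_n$ solves the homogeneous Stokes system in $\mathcal Q$, and it tends to $0$ in $L^{3/2}(\mathcal Q)$. Its curl solves the heat equation, so it tends to $0$ locally uniformly. By the interior div-curl estimate, the gradient of the remainder tends to $0$ in $L^{3/2}_{\rm loc}(\mathcal Q)$. Thus $\nabla(v_n-v-\tilde v_n)$ is bounded in $L^2(\mathcal Q)$ and tends to $0$ in $L^1(\mathcal Q)$.

\step{Step 3: propagation along trajectories} The flows $X_n$ converge to $X$ in measure. Composition with $X_n$ is a unitary operator on $L^2(\mathcal Q)$, which converges strongly to composition with $X$. Hence $\phi_n\circ X_n\to\phi\circ X$ weakly, or strongly, whenever $\phi_n\to\phi$ in the same sense. By Step 2,
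\[
\kappa_n^x-\kappa^x=\nabla\tilde v_n\circ X_n+\varrho_n,\qquad\text{with }|\varrho_n|\rightharpoonup0\text{ in }L^2(\mathcal Q).
\]
Let $\Omega_M=\{x:\|\kappa^x\|_{L^2(0,t^\star)}\le M\}$. For $x\in\Omega_M$, estimate~\eqref{stab} and the bound $|\sigma|\le1$ give
\[
\big|\sigma[v_n]\circ X_n-\sigma[v]\circ X\big|^2(t,x)\le C_M\int_0^t|\nabla\tilde v_n\circ X_n|^2+C_M\min\Big(1,\int_0^{t^\star}\chi^x|\varrho_n|\Big).
\]
The function $\chi^x(t)$ does not depend on $n$ and belongs to $L^2((0,t^\star)\times\Omega_M)$. So the last term tends to $0$ in $L^1(\Omega_M)$. Passing to weak limits and using~\eqref{flux}, we obtain
\[
e(t,X(t,x))\le C_M\nu^{-2}\int_0^te(t',X(t',x))\d t'\quad\text{on }(0,t^\star)\times\Omega_M .
\]
The Gronwall lemma gives $e\circ X=0$ there. Since $M$ and $t^\star$ are arbitrary, $e=0$. \qed

\section{Conclusion and open problems}

The two usual forms of the Doi-Edwards model are not interchangeable. The kinetic equation obeys the second law, and all its unforced flows of finite energy relax. The integral law, which stretches the segments at their mean rate, allows work to be extracted without limit. Several questions remain.

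\smallskip\noindent$\checkmark$ For the integral law with $\nu<\frac13$, we do not know whether \emph{unforced} flows always come to rest. Theorem~\ref{th:perp} shows that, for small $\nu$, this cannot follow from an energy inequality valid for all forces. Our cycle is finely tuned and $\nu_0$ is not explicit. It would be useful to know whether negative work also occurs in simpler flows.

\smallskip\noindent$\checkmark$ The convergence in Theorem~\ref{th:relax} takes place in the energy norm. We do not know whether the stress gradient of a strong two dimensional solution stays bounded for all time.

\smallskip\noindent$\checkmark$ Inequality~\eqref{H1} does not involve the solvent, so it gives an a priori bound for melts, where $\nu=0$. The existence of global solutions for large data in this case is not addressed here, and our rate $\lambda$ degenerates as $\nu\to0$.

\smallskip\noindent$\checkmark$ The H-theorem uses only that tube segments are created isotropic and are then deformed affinely. It is natural to ask which of the later tube models, with chain stretch, constraint release or branching, admit a free energy of the same kind.

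\end{document}
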